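\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\bight}{bight}
\newcommand{\Sep}{\mathtt{Sep}}

\begin{document}

\title{Fr\"oberg's theorem and Betti numbers\\ for component ideals of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $r$-component ideal of a graph is generated by the squarefree monomials supported on connected sets of $r$ vertices; for $r=2$ it is the edge ideal. We extend Fr\"oberg's theorem, and the formulas for Betti numbers which Dochtermann and Engstr\"om obtained along with it, to all $r$. For weakly chordal graphs we determine every graded Betti number, both by a cancellation-free count and by a closed formula involving components of induced subgraphs. The closed formula characterizes this class of graphs. As consequences we obtain the regularity, the projective dimension, and a combinatorial criterion for linearity. For arbitrary graphs we characterize linearity in terms of simplicial complexes that do not depend on $r$. In particular, the $r$-component ideal of a gap-free graph has a linear resolution exactly when its edge ideal has regularity at most $r$. For every $r\geq 3$ we show that linearity can depend on the field, so that no purely graph-theoretic criterion covers all graphs.
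\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph on $[n]=\{1,\dots,n\}$, let $k$ be a field, and put $S:=k[x_1,\dots,x_n]$. For $r\geq 2$ the \emph{$r$-component ideal} $I_{G;r}\subseteq S$ is generated by the monomials $\prod_{v\in C}x_v$, where $C$ runs over the sets of $r$ vertices which induce a connected subgraph. We write $R_{G;r}:=S/I_{G;r}$. The ideal $I_{G;2}$ is the edge ideal of $G$, and by Fr\"oberg's theorem \cite{F} it has a linear resolution if and only if the complement of $G$ is chordal. In \cite{DE} Dochtermann and Engstr\"om gave a topological proof of this theorem which also computes the Betti numbers, and they showed that the Betti numbers of a Ferrers graph count rectangles. They introduced the ideals $I_{G;r}$ in the same paper, building on work of Szab\'o and Tardos \cite{ST}, and bounded their projective dimension. Our goal is to extend the results on linearity and Betti numbers to all of these ideals, which now also go by the name of connected ideals.

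There is one obvious obstruction to linearity. Call two sets of vertices \emph{separated} if they are disjoint and no edge joins them, and let $\nu_r(G)$ be the largest number of pairwise separated connected $r$-sets. If $I_{G;r}$ has a linear resolution then $\nu_r(G)\leq 1$. Graphs with $\nu_2(G)\leq 1$ are called \emph{gap-free}.

Linearity has been established for several families of graphs. Deshpande, Roy, Singh and Van Tuyl \cite{DRSV} treated complements of chordal graphs. Ananthnarayan, Javadekar and Maithani \cite{AJM} treated chordal graphs with $\nu_r\leq 1$, as well as gap-free graphs with no induced $K_{1,r}$. Further families, among them cographs and cycles, appear in \cite{DRSa} and \cite{GS}. For chordal graphs Das, Roy and Saha \cite{DRS} determined the regularity and projective dimension of $R_{G;r}$.

The paper is organized as follows. Section 2 collects the background. In Section 3 we consider \emph{weakly chordal} graphs, those in which neither the graph nor its complement has an induced cycle of length at least five. This class contains chordal graphs, their complements, cographs, permutation graphs and chordal bipartite graphs. Here we compute the entire Betti table. For $U\subseteq[n]$ let $c_r(U)$ be the number of components of the induced subgraph $G[U]$ having at least $r$ vertices.

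\begin{theorem}[Theorem \ref{betti}]
Let $G$ be weakly chordal and $r\geq 2$. Over any field, $\beta_{i,j}(R_{G;r})=0$ unless $j=i+m(r-1)$ for an integer $m\geq 0$, and in that case
\[
\beta_{i,j}(R_{G;r})=\sum_{U\subseteq[n]}(-1)^{|U|-mr}\binom{n-|U|}{j-|U|}\binom{c_r(U)}{m}.
\]
\end{theorem}

Theorem \ref{betti} also gives a count without signs, which for Ferrers graphs and $r=2$ is the count of rectangles from \cite{DE}. The hypothesis is best possible: every other hereditary class of graphs on which the formula holds consists of weakly chordal graphs (Proposition \ref{converse}).

Our proof deletes edges in an order provided by a theorem of Hayward. For edge ideals this kind of deletion was used by Nguyen and Vu \cite{NV} to obtain Betti splittings, and for $r=2$ our count can be viewed as the solution of the resulting recursion. Kimura \cite{K} gave an earlier count for edge ideals of forests. We have not seen the closed formula even for $r=2$. It comes with the following consequences.

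\begin{theorem}[Corollaries \ref{linear} and \ref{pd}]
If $G$ is weakly chordal then $\reg R_{G;r}=(r-1)\nu_r(G)$. In particular $I_{G;r}$ has a linear resolution if and only if $\nu_r(G)\leq 1$, and it then has linear quotients. For $r\geq 3$ the projective dimension of $R_{G;r}$ equals the big height of $I_{G;r}$.
\end{theorem}

The gap-free weakly chordal graphs are precisely the complements of chordal graphs. Hence this theorem contains the substantial direction of Fr\"oberg's theorem and the linearity result of \cite{DRSV}. It also extends the formulas of \cite{DRS}, and Woodroofe's formula \cite{W} for the regularity when $r=2$.

In Section 4 we drop all assumptions on $G$. For a nonempty graph $H$, let $\Sep(H)$ be the simplicial complex of those vertex sets which are not connected dominating sets of $H$.

\begin{theorem}[Theorem \ref{criterion}]
For any graph $G$ and any $r\geq 2$, the ideal $I_{G;r}$ has a linear resolution over $k$ if and only if $\nu_r(G)\leq 1$ and $\tilde H_q(\Sep(H);k)=0$ for all $q\geq r-1$ and all nonempty induced subgraphs $H$ of $G$.
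\end{theorem}

It follows that linearity passes from $I_{G;r}$ to $I_{G;r+1}$. It also follows that for a gap-free graph $I_{G;r}$ has a linear resolution if and only if the edge ideal has regularity at most $r$ (Corollary \ref{gapfree}). One would like to replace the homological condition by a graph-theoretic one, as Fr\"oberg's theorem does for $r=2$. This is impossible for every other $r$.

\begin{theorem}[Theorem \ref{universal}]
For every $r\geq 3$ and every finite two-dimensional simplicial complex $K$ there is a graph $G$ such that, for all fields $k$, the ideal $I_{G;r}$ has a linear resolution over $k$ if and only if $H_2(K;k)=0$.
\end{theorem}

We close Section 4 by showing that for every graph the sequence $\reg R_{G;r}/(r-1)$ is non-increasing in $r$.

\section{Background}

We fix notation and recall the tools that connect the topology of induced subcomplexes with resolutions.

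\subsection{Combinatorial topology}

For a set $U$ of vertices of $G$, we let $N[U]$ consist of $U$ and all neighbors of its elements, and we put $N(U):=N[U]\setminus U$. A subscript indicates the graph when necessary. The set $U$ is \emph{connected} if it is nonempty and $G[U]$ is connected, and it is \emph{dominating} if $N[U]=V(G)$. The graph obtained by deleting $U$ is written $G\setminus U$.

All simplicial complexes contain the empty face and all chain complexes are augmented, so that $\{\emptyset\}$ is a sphere of dimension $-1$. If a nonempty face $\sigma$ lies in a unique facet $\tau$ and $\tau\neq\sigma$, then removing the interval $[\sigma,\tau]$ is a \emph{collapse}, and it preserves the homotopy type. We refer to \cite{B} for this and for other standard facts.

\begin{definition}
For $r\geq 2$, the complex $\Delta_r(G)$ consists of the sets $U\subseteq V(G)$ such that every component of $G[U]$ has fewer than $r$ vertices.
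\end{definition}

This is the complex $\mathcal K_{r-1}(G)$ of \cite{ST}, and $\Delta_2(G)$ is the independence complex. The subcomplex of $\Delta_r(G)$ induced on $W$ is $\Delta_r(G[W])$, and $\Delta_r$ takes disjoint unions of graphs to joins.

An \emph{$r$-packing} is a possibly empty set $P$ of pairwise separated connected $r$-sets. We write $V(P)$ for the union of its members. The subcomplex of $\Delta_r(G)$ induced on $V(P)$ is the join of the boundaries of the simplices $C\in P$. It is a sphere of dimension $|P|(r-1)-1$, which we denote by $\Sigma_P$.

\subsection{Stanley-Reisner rings and component ideals}

The Stanley-Reisner ideal of $\Delta_r(G)$ is $I_{G;r}$. Hochster's formula \cite{Ho} therefore takes the following form.

\begin{theorem}[Hochster]\label{hochster}
For any graph $G$ on $[n]$,
\[
\beta_{i,j}(R_{G;r})=\sum_{W\subseteq[n],\ |W|=j}\dim_k\tilde H_{j-i-1}\big(\Delta_r(G[W]);k\big).
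\]
\end{theorem}

The \emph{regularity} $\reg R_{G;r}$ and the \emph{projective dimension} $\pdim R_{G;r}$ are the largest values of $j-i$ and of $i$ for which $\beta_{i,j}(R_{G;r})\neq 0$. The regularity of a nonzero ideal is one more than that of its quotient. The ideal $I_{G;r}$ has a \emph{linear resolution} if $\reg R_{G;r}\leq r-1$; by convention this includes the zero ideal. Applying Theorem \ref{hochster} to the spheres $\Sigma_P$ gives the well-known bound
\begin{equation}\label{lower}
\reg R_{G;r}\geq (r-1)\nu_r(G).
\end{equation}

A monomial ideal has \emph{linear quotients} if its minimal generators can be listed as $f_1,f_2,\dots$ so that each ideal $(f_1,\dots,f_{s-1}):f_s$ is generated by variables. The \emph{big height} $\bight I$ is the largest height of a minimal prime of $I$. For a Stanley-Reisner ideal it is the largest size of the complement of a facet, and $\bight I\leq\pdim S/I$. See \cite{HH} for these notions.

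\section{Weakly chordal graphs}

In this section we find a basis for the homology of $\Delta_r(G)$ when $G$ is weakly chordal, and we read off the algebraic invariants from it. Given an ordering $e_1,e_2,\dots$ of the edges of $G$, let $G_t$ be the graph on $V(G)$ with edges $e_1,\dots,e_t$. We call the ordering \emph{good} if, for each $t$, the edge $e_t$ is not the middle edge of an induced path on four vertices in $G_t$. We use the following result of Hayward \cite{Ha}; see also Spinrad and Sritharan \cite{SS}.

\begin{theorem}[Hayward]
A graph is weakly chordal if and only if its edges have a good ordering.
\end{theorem}

Throughout this section $G$ is weakly chordal and a good ordering is fixed.

\begin{definition}
For a connected $r$-set $C$, let $t(C)$ be the least $t$ such that $C$ is connected in $G_t$, and put $N^*(C):=N_{G_{t(C)}}(C)$. For an $r$-packing $P$ put $N^*(P):=\bigcup_{C\in P}N^*(C)$. We call $P$ \emph{full} if $V(P)\cup N^*(P)=V(G)$.
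\end{definition}

Note that $N^*(P)$ is disjoint from $V(P)$. The ordering restricts to a good ordering of each induced subgraph $G[W]$, and passing to $G[W]$ replaces $N^*(C)$ by $N^*(C)\cap W$.

\begin{lemma}\label{order}
The following hold.
\begin{enumerate}
\item[(i)] Suppose $A$ and $B$ have at least two vertices each, are connected in $G_t$, and are separated in $G_t$. Then they are separated in $G$.
\item[(ii)] If $U$ is connected in $G_t$ but not in $G_{t-1}$, then $G_{t-1}[U]$ has two components, and one of them consists of a single endpoint of $e_t$.
\item[(iii)] Let $r\geq 3$ and let $C$ be a connected $r$-set with $t(C)=t$. Let $u_C$ be the single vertex given by (ii), and put $C^\circ:=C\setminus\{u_C\}$. Then $N_{G_t}[C^\circ]=N_{G_t}[C]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose that $e_s=uv$ is the first edge with $u\in A$ and $v\in B$, so that $s>t$. In $G_t$ choose neighbors $a\in A$ of $u$ and $b\in B$ of $v$. Then $a,u,v,b$ is an induced path in $G_s$, a contradiction. Part (ii) follows by applying (i) to the two components of $G_{t-1}[U]$.

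For (iii) we work in $G_t$ and write $e_t=u_Cv$. The vertex $v$ has a neighbor $b\in C^\circ$, and $b$ is not adjacent to $u_C$. If $a\notin C$ is a neighbor of $u_C$, then the path $a,u_C,v,b$ is not induced. Hence $a$ is adjacent to $v$ or to $b$.
\end{proof}

\begin{theorem}\label{basis}
For $r\geq 2$ the reduced homology $\tilde H_*(\Delta_r(G);\mathbb Z)$ is free abelian. A basis is given by the fundamental classes of the spheres $\Sigma_P$, where $P$ runs over the full $r$-packings.
\end{theorem}

\begin{proof}
We use induction on the number of edges. If there are none, then $\Delta_r(G)$ is a simplex and the only packing is empty. This packing is full exactly when $V(G)=\emptyset$, as required.

Otherwise let $e$ be the last edge, and let $G'$ be obtained by removing $e$ and keeping its endpoints. Put $\Delta:=\Delta_r(G)$ and $\Delta':=\Delta_r(G')$, so that $\Delta\subseteq\Delta'$. Let $\mathcal C$ be the family of $r$-sets which are connected in $G$ but not in $G'$. For $C\in\mathcal C$ put $L_C:=\Delta_r(G\setminus N[C])$.

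Suppose $F\in\Delta'\setminus\Delta$. Then $G[F]$ has a component $C$ with at least $r$ vertices, which the removal of $e$ splits into two parts with fewer than $r$ vertices each. By Lemma \ref{order}(ii) we have $|C|=r$. Hence the faces in $\Delta'\setminus\Delta$ are exactly the sets $C\cup\tau$ with $C\in\mathcal C$ and $\tau\in L_C$, and this representation is unique. Removing a vertex of $C$ from such a face gives a face of $\Delta$. The relative chain complex therefore splits, and
\[
H_{q+1}(\Delta',\Delta)\cong\bigoplus_{C\in\mathcal C}\tilde H_{q+1-r}(L_C).
\]
The connecting map to $\tilde H_q(\Delta)$ sends a cycle $z$ of $L_C$ to the join $\partial C*z$.

Each member of $\mathcal C$ contains $e$, so a packing of $G$ contains at most one of them. By Lemma \ref{order}(i), the packings containing none are exactly the packings of $G'$, and they are full in $G$ if and only if they are full in $G'$. By induction the spheres of these full packings give a basis of $\tilde H_*(\Delta')$. These spheres lie in $\Delta$, so $\tilde H_q(\Delta)\to\tilde H_q(\Delta')$ is onto for every $q$. The long exact sequence of the pair thus breaks into short exact sequences
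\[
0\to\bigoplus_{C\in\mathcal C}\tilde H_{q+1-r}(L_C)\to\tilde H_q(\Delta)\to\tilde H_q(\Delta')\to 0.
\]

For $C\in\mathcal C$ we have $N^*(C)=N(C)$. Hence the full packings containing $C$ are the sets $\{C\}\cup Q$, where $Q$ is a full packing of $G\setminus N[C]$. By induction the spheres $\Sigma_Q$ give a basis of $\tilde H_*(L_C)$, and the connecting map sends them to the spheres $\Sigma_{\{C\}\cup Q}$. Together the two kinds of full packings give a basis of $\tilde H_*(\Delta)$.
\end{proof}

For $r\geq 3$ we can also determine the homotopy type. For chordal graphs this was done by Deshpande, Shukla and Singh \cite{DSS}.

\begin{proposition}
If $r\geq 3$ and $G$ is nonempty, then $\Delta_r(G)$ is homotopy equivalent to a wedge of spheres, with one sphere of dimension $|P|(r-1)-1$ for each full $r$-packing $P$.
\end{proposition}

\begin{proof}
We keep the induction and the notation of the previous proof. Let $C\in\mathcal C$. By Lemma \ref{order}(iii) the link of $C^\circ$ in $\Delta$ is $L_C$, and its link in $\Delta'$ is the cone $u_C*L_C$. No face $F$ of $\Delta'$ contains $C_1^\circ$ and $C_2^\circ$ for distinct $C_1,C_2\in\mathcal C$. Indeed, these sets would be distinct components of $G'[F]$ joined by $e$, against Lemma \ref{order}(i).

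Let $\Delta^-\subseteq\Delta$ consist of the faces of $\Delta'$ which contain no set $C^\circ$ with $C\in\mathcal C$. Then $\Delta'$ arises from $\Delta^-$ by attaching the cones $C^\circ*u_C*L_C$ along the cones $\partial C^\circ*u_C*L_C$, so $\Delta^-\simeq\Delta'$. In particular $\Delta^-$ is connected. Likewise $\Delta$ arises from $\Delta^-$ by attaching the cones $C^\circ*L_C$ along the complexes $\partial C^\circ*L_C$. Each of the latter is coned off in $\Delta^-$ by $u_C$. Hence $\Delta$ is homotopy equivalent to the wedge of $\Delta'$ and the $(r-1)$-fold suspensions of the $L_C$, and the claim follows by induction.
\end{proof}

\subsection{Betti numbers and linearity}

The sets $N^*(C)$ depend on the ordering. The next lemma allows us to remove this dependence.

\begin{lemma}\label{birth}
For $U\subseteq V(G)$, the number of $r$-packings $P$ with $|P|=m$, $V(P)\subseteq U$ and $N^*(P)\cap U=\emptyset$ is $\binom{c_r(U)}{m}$.
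\end{lemma}

\begin{proof}
We follow the graphs $G_t[U]$ as $t$ increases, and call a component large if it has at least $r$ vertices. By Lemma \ref{order}(ii), whenever two components merge one of them is a single vertex. Thus two large components never merge, and each large component has exactly $r$ vertices when it first appears. A connected $r$-set $C\subseteq U$ appears in this way if and only if it is a component of $G_{t(C)}[U]$, that is, if and only if $N^*(C)\cap U=\emptyset$. Consequently each large component of $G[U]$ contains exactly one such set. These $c_r(U)$ sets are pairwise separated, and the lemma follows.
\end{proof}

\begin{theorem}\label{betti}
Let $G$ be a weakly chordal graph on $[n]$ and let $r\geq 2$. Over any field, $\beta_{i,j}(R_{G;r})=0$ unless $j=i+m(r-1)$ for an integer $m\geq 0$. In that case
\begin{align}
\beta_{i,j}(R_{G;r})&=\sum_{|P|=m}\binom{|N^*(P)|}{i-m}\label{count}\\
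&=\sum_{U\subseteq[n]}(-1)^{|U|-mr}\binom{n-|U|}{j-|U|}\binom{c_r(U)}{m},\label{closed}
\end{align}
where the first sum runs over the $r$-packings of $G$ with $m$ members.
\end{theorem}

\begin{proof}
We apply Theorem \ref{basis} to each induced subgraph $G[W]$. The homology of $\Delta_r(G[W])$ over $k$ is concentrated in the degrees $m(r-1)-1$. Its dimension there is the number $b_m(W)$ of packings $P$ with
\[
|P|=m\qquad\text{and}\qquad V(P)\subseteq W\subseteq V(P)\cup N^*(P).
\]
A given $P$ is counted for $\binom{|N^*(P)|}{j-mr}$ sets $W$ of size $j$, and $j-mr=i-m$. Hochster's formula now gives the vanishing statement and (\ref{count}).

By Lemma \ref{birth} we have
\[
\sum_{U\subseteq W}(-1)^{|U|-mr}\binom{c_r(U)}{m}
=\sum_{|P|=m}\ \sum_{V(P)\subseteq U\subseteq W\setminus N^*(P)}(-1)^{|U|-mr}.
\]
The inner sum is $1$ if $W\setminus N^*(P)=V(P)$ and is $0$ otherwise. Hence both sides equal $b_m(W)$, and summing over all $W$ of size $j$ gives (\ref{closed}).
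\end{proof}

\begin{corollary}\label{linear}
If $G$ is weakly chordal and $r\geq 2$, then $\reg R_{G;r}=(r-1)\nu_r(G)$. The ideal $I_{G;r}$ has a linear resolution if and only if $\nu_r(G)\leq 1$, and it then has linear quotients.
\end{corollary}

\begin{proof}
Everything except the last claim is immediate from (\ref{count}). Suppose $\nu_r(G)\leq 1$, and list the connected $r$-sets in weakly increasing order of $t(C)$. We show that the colon ideal at $C$ is generated by the variables $x_w$ with $w\in N^*(C)$.

Put $t=t(C)$. If $w\in N^*(C)$, then by Lemma \ref{order}(ii) the set $C\cup\{w\}$ contains an $r$-set which is connected in $G_{t-1}$. Hence $x_w$ lies in the colon ideal. Conversely, a set $D$ listed before $C$ is connected in $G_t$. By Lemma \ref{order}(i) it is not separated from $C$ in $G_t$. Since $D\neq C$, it contains a vertex of $N^*(C)$.
\end{proof}

\subsection{Ferrers graphs}

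To illustrate the count we take the Ferrers graph $G_\lambda$ of a partition $\lambda$. Its vertices are the rows and columns of $\lambda$, and its edges are the cells. We order the cells row by row, from left to right. When the cell $(p,q)$ is added, the other neighbors of its endpoints are the rows before $p$ and the columns before $q$. These span a complete bipartite graph, so the ordering is good. Also $G_\lambda$ is gap-free, so packings have at most one member.

Let $C$ be a connected $r$-set with first row $p'$, last row $p$, first column $q'$ and last column $q$. If $p'=p$, then $C$ becomes connected at the cell $(p,q)$. At that time its closed neighborhood consists of the first $p$ rows and the first $q$ columns, and we put $w(C):=p+q$. If $p'<p$, then $C$ becomes connected at the cell $(p,q')$. At that time its closed neighborhood consists of the first $p$ rows and the first $\lambda_{p'}$ columns, and we put $w(C):=p+\lambda_{p'}$. By (\ref{count}), for $i\geq 1$,
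\[
\beta_{i,i+r-1}(R_{G_\lambda;r})=\sum_C\binom{w(C)-r}{i-1}.
\]
For $r=2$ the cell $(p,q)$ contributes $\binom{p+q-2}{i-1}$. This is the number of rectangles in $\lambda$ with $i+1$ rows and columns in total whose last cell is $(p,q)$. We thus recover the interpretation given in \cite{DE} of the formula of Corso and Nagel \cite{CN}.

\subsection{Projective dimension}

\begin{corollary}\label{pd}
If $G$ is weakly chordal and $r\geq 3$, then
\[
\pdim R_{G;r}=\bight I_{G;r}=\max_\sigma|N(\sigma)|,
\]
where $\sigma$ runs over the vertex sets such that every component of $G[\sigma]$ has exactly $r-1$ vertices.
\end{corollary}

\begin{proof}
Each such $\sigma$ is a face of $\Delta_r(G)$, and any facet containing it avoids $N(\sigma)$. Hence $|N(\sigma)|\leq\bight I_{G;r}\leq\pdim R_{G;r}$.

By (\ref{count}) there is a packing $P$ with $\pdim R_{G;r}=|P|+|N^*(P)|$. Take $\sigma=\bigcup_{C\in P}C^\circ$. By Lemma \ref{order}(iii) the set $N(\sigma)$ contains $N^*(P)$, and it also contains the $|P|$ vertices $u_C$. This gives the reverse inequality.
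\end{proof}

The hypothesis $r\geq 3$ is needed: for the $4$-cycle and $r=2$ the projective dimension is $3$ and the big height is $2$.

Suppose in addition that $G$ has maximum degree $d\geq 2$. A connected set of $r-1$ vertices then has a closed neighborhood of size at most $(r-1)(d-1)+2$. Since $|N(\sigma)|=|N[\sigma]|-|\sigma|$, we obtain
\[
\pdim R_{G;r}\leq n\left(1-\frac{1}{d-1+\frac{2}{r-1}}\right).
\]
Equality holds for disjoint unions of trees, each having $r-1$ internal vertices of degree $d$ and no other internal vertices. In the bound of \cite[Section 5]{DE} for arbitrary graphs, the coefficient of $n$ has $\frac{d+1}{r-1}$ in place of $\frac{2}{r-1}$.

\section{Arbitrary graphs}

We now ask when $I_{G;r}$ has a linear resolution, with no assumption on $G$. A superset of a connected dominating set is again connected and dominating, so the following defines a simplicial complex.

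\begin{definition}
For a nonempty graph $H$, the faces of $\Sep(H)$ are the subsets of $V(H)$ which are not connected dominating sets.
\end{definition}

\begin{lemma}\label{collapse}
Let $H$ be a nonempty graph.
\begin{enumerate}
\item[(i)] If $\nu_r(H)\leq 1$, then $\tilde H_q(\Delta_r(H);k)\cong\tilde H_q(\Sep(H);k)$ for all $q\geq r-1$.
\item[(ii)] For any vertex $x$, the complex $\Sep(H)$ collapses onto the subcomplex of faces avoiding $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a connected set $C$ put $U_C:=V(H)\setminus N[C]$. The sets having $C$ as a component form the interval $[C,C\cup U_C]$. If $U_C=\emptyset$, this interval consists of one connected dominating set. Otherwise it lies entirely in $\Sep(H)$.

For (i), let $E$ be obtained from $\Sep(H)$ by adding all sets with fewer than $r$ vertices. The new faces have dimension at most $r-2$, so the homology in degrees $q\geq r-1$ is unchanged. We have $\Delta_r(H)\subseteq E$. Since $\nu_r(H)\leq 1$, each set outside $\Delta_r(H)$ has exactly one component with at least $r$ vertices. Hence $E\setminus\Delta_r(H)$ is the disjoint union of the intervals $[C,C\cup U_C]$ over the connected sets $C$ with $|C|\geq r$ and $U_C\neq\emptyset$.

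We remove these intervals in weakly decreasing order of $|C|$. When $C$ is reached, every remaining face containing $C$ has $C$ as a component. So each removal is a collapse, and $E$ collapses onto $\Delta_r(H)$.

For (ii), the faces containing $x$ are partitioned by the intervals $[C,C\cup U_C]$ over the connected sets $C$ with $x\in C$ and $U_C\neq\emptyset$. We remove them in the same way.
\end{proof}

\subsection{A criterion for linearity}

\begin{theorem}\label{criterion}
For any graph $G$ and any $r\geq 2$, the ideal $I_{G;r}$ has a linear resolution over $k$ if and only if $\nu_r(G)\leq 1$ and $\tilde H_q(\Sep(H);k)=0$ for all $q\geq r-1$ and all nonempty induced subgraphs $H$ of $G$. More precisely, if $\nu_r(G)\leq 1$ and $j-i\geq r$, then
\[
\beta_{i,j}(R_{G;r})=\sum_{|W|=j}\dim_k\tilde H_{j-i-1}\big(\Sep(G[W]);k\big).
\]
\end{theorem}

\begin{proof}
The condition $\nu_r(G)\leq 1$ is necessary by (\ref{lower}), and it passes to induced subgraphs. The formula now follows from Hochster's formula and Lemma \ref{collapse}(i). The resolution is linear exactly when the Betti numbers with $j-i\geq r$ vanish.
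\end{proof}

The right-hand side of the formula does not involve $r$. This has the following consequence.

\begin{corollary}\label{gapfree}
Suppose $\nu_r(G)\leq 1$ and $s\geq r$. Then $\beta_{i,j}(R_{G;s})=\beta_{i,j}(R_{G;r})$ whenever $j-i\geq s$, and if $I_{G;s}\neq 0$ then
\[
\reg I_{G;s}=\max\{s,\reg I_{G;r}\}.
\]
In particular, if $G$ is gap-free and has an edge, then $I_{G;s}$ has a linear resolution if and only if $s\geq\reg I_{G;2}$.
\end{corollary}

\begin{proof}
Every connected $s$-set contains a connected $r$-set, so $\nu_s(G)\leq 1$. We apply Theorem \ref{criterion} to both $r$ and $s$, and note that a nonzero ideal generated in degree $s$ has regularity at least $s$.
\end{proof}

Upper bounds of this kind for path ideals of gap-free graphs, which include the case $s=3$, were given by Banerjee \cite{Ba}. Edge ideals of gap-free graphs can have arbitrarily large regularity \cite{CKV}. Hence there is no $s$ for which $I_{G;s}$ has a linear resolution for all gap-free $G$, and the hypothesis on induced stars in \cite{AJM} cannot simply be omitted.

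We can now show that the results of Section 3 hold in no larger hereditary class.

\begin{proposition}\label{converse}
For a graph $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is weakly chordal.
\item[(b)] Formula (\ref{closed}) with $r=2$ holds for all induced subgraphs of $G$.
\item[(c)] $\reg R_{H;r}=(r-1)\nu_r(H)$ for all $r\geq 2$ and all induced subgraphs $H$.
\item[(d)] $I_{H;r}$ has a linear resolution for all $r\geq 2$ and all induced subgraphs $H$ with $\nu_r(H)\leq 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Section 3, (a) implies (b) and (c), and clearly (c) implies (d). It remains to see that (b) and (d) fail when $H$ is a cycle of length $n\geq 5$ or the complement of one. In both cases $\Delta_2(H)$ is connected, so $\beta_{n-1,n}(R_{H;2})=0$. The value predicted by (\ref{closed}) is $\chi:=\sum_U(-1)^{|U|}c_2(U)$.

If $H$ is the complement of the cycle, then $H$ is gap-free and $\Delta_2(H)$ is a circle. So (d) fails for $r=2$. Moreover $c_2(U)$ is $0$ on the faces of $\Delta_2(H)$ and $1$ elsewhere, whence $\chi=-(1-n+n)\neq 0$.

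If $H$ is the cycle, its connected dominating sets are the complements of the empty set, of the vertices and of the edges. The sets $U$ having a given set $C$ as a component cancel in $\chi$ unless $C$ is dominating. Hence $\chi=(-1)^n(1-n+n)\neq 0$. Also $\Sep(H)$ is the Alexander dual of the $n$-gon, so $\tilde H_{n-4}(\Sep(H);k)\neq 0$. For $r=n-3$ we have $\nu_r(H)=1$, since $2r+2>n$. By Theorem \ref{criterion}, (d) fails for this $r$.
\end{proof}

\subsection{Dependence on the field}

\begin{theorem}\label{universal}
For every $r\geq 3$ and every finite two-dimensional simplicial complex $K$ there is a graph $G$ such that, for all fields $k$, the ideal $I_{G;r}$ has a linear resolution over $k$ if and only if $H_2(K;k)=0$.
\end{theorem}

\begin{proof}
Let $A$ be the set of facets of $K$ and $B$ the set of its vertices. We form $G$ from disjoint cliques on $A$ and $B$ by joining $a\in A$ to $b\in B$ whenever $b\notin a$. If $r\geq 4$ we also add a path $p_1,\dots,p_{r-2}$, with $p_1$ joined to all of $A$ and $p_{r-2}$ joined to all of $B$.

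We first check that $\nu_r(G)\leq 1$. Suppose $C_1$ and $C_2$ are separated connected $r$-sets. Both meet $A\cup B$, so we may assume that $C_1$ meets $A$ but not $B$, and that $C_2$ meets $B$ but not $A$. Then $C_2\cap B$ is contained in each facet from $C_1\cap A$, and $C_2$ does not contain $p_1$. Since $|C_2|=r$, the set $C_2$ consists of the three vertices of a triangle of $K$ together with $p_2,\dots,p_{r-2}$. This leaves only that triangle as an element of $C_1$, a contradiction.

Next we compute the homology of $\Sep(H)$ over $k$ for a nonempty induced subgraph $H$. Suppose $H$ has a vertex $x$ whose neighbors form a clique. If $H$ is complete then $\Sep(H)=\{\emptyset\}$. Otherwise $x$ can be dropped from any connected dominating set, so $\Sep(H)$ is a cone with apex $x$. In either case there is no homology in nonnegative degrees.

We may therefore assume that $A':=A\cap V(H)$ and $B':=B\cap V(H)$ are nonempty, and that $H$ contains either none or all of the path. Let $K'\subseteq K$ be the complex generated by the sets $a\cap B'$ with $a\in A'$. A subset of $B'$ is a face of $K'$ if and only if some vertex of $A'$ has no neighbor in it.

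Suppose $H$ contains none of the path. For nonempty $\alpha\subseteq A'$, let $T_\alpha$ be the set of vertices in $B'$ lying in every member of $\alpha$. The faces of $\Sep(H)$ which meet $A'$ in $\alpha$ form the interval $[\alpha,\alpha\cup T_\alpha]$ if $T_\alpha\neq\emptyset$, and there are no such faces otherwise. Removing these intervals in weakly decreasing order of $|\alpha|$ collapses $\Sep(H)$ onto $K'$. Thus
\begin{equation}\label{nopath}
\tilde H_q(\Sep(H))\cong\tilde H_q(K').
\end{equation}

Now suppose that $r\geq 4$ and that $H$ contains the whole path. By Lemma \ref{collapse}(ii) we may delete $p_1$ from $\Sep(H)$. Working relative to this subcomplex in the simplex on $V(H)\setminus\{p_1\}$ gives $\tilde H_q(\Sep(H))\cong H_{q+1}(M)$. Here $M$ is the relative chain complex, whose basis consists of the connected dominating sets of $H$ avoiding $p_1$. Those which also avoid $A'$ span a subcomplex $M_0$.

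The remaining basis elements meet $A'$, and they are closed under adding and removing $p_2$. Indeed, $p_1$ is dominated from $A'$, and the other neighbors of $p_2$ form a clique. So $M/M_0$ is the mapping cone of an identity map, and is acyclic.

A basis element of $M_0$ contains $p_2$ in order to dominate $p_1$, and it meets $B'$ in order to dominate $A'$. It follows that these elements are exactly the sets $\{p_2,\dots,p_{r-2}\}\cup\tau$ with $\tau\subseteq B'$ and $\tau\notin K'$. Hence $M_0$ is the chain complex of the simplex on $B'$ relative to $K'$, shifted by $r-3$, and
\begin{equation}\label{path}
\tilde H_q(\Sep(H))\cong\tilde H_{q-r+3}(K').
\end{equation}

If $H_2(K;k)=0$, then no subcomplex of $K$ has homology in degree $2$ or higher. By (\ref{nopath}), (\ref{path}) and Theorem \ref{criterion} the resolution is linear. Conversely, for $H=G$ we have $K'=K$. Using (\ref{nopath}) if $r=3$ and (\ref{path}) if $r\geq 4$, we get $\tilde H_{r-1}(\Sep(G);k)\cong H_2(K;k)$. So linearity forces this group to vanish.
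\end{proof}

For example, let $K$ be the six-vertex triangulation of the real projective plane. Then $I_{G;r}$ has a linear resolution if and only if the characteristic of $k$ is not $2$, and for $r=3$ the graph has $16$ vertices. For the families studied in \cite{DRSa}, linearity is characterized by a chordality condition on the clutter of connected $r$-sets. That condition does not involve the field, so for no $r\geq 3$ can it characterize linearity over each field for all graphs.

\subsection{Regularity as $r$ grows}

By Corollary \ref{gapfree} and (\ref{lower}), if $I_{G;r}$ has a linear resolution then so does $I_{G;r+1}$. This is a special case of an inequality which holds for every graph.

\begin{theorem}\label{monotone}
For any graph $G$ and any $r\geq 2$,
\[
\reg R_{G;r+1}\leq\reg R_{G;r}+\nu_r(G)\leq\frac{r}{r-1}\reg R_{G;r}.
\]
In particular $\reg R_{G;r}\leq(r-1)\reg R_{G;2}$.
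\end{theorem}

\begin{proof}
The second inequality is (\ref{lower}). For the first, put $\rho:=\reg R_{G;r+1}$ and choose an induced subgraph $H$ with $\tilde H_{\rho-1}(\Delta_{r+1}(H);k)\neq 0$. We filter $\Delta_{r+1}(H)$ by the subcomplexes of faces having at most $m$ components of size $r$. The $m$th quotient of chain complexes is a direct sum over the $r$-packings $P$ of $H$ with $m$ members. The summand for $P$ is the chain complex of $L_P:=\Delta_r(H\setminus N_H[V(P)])$, shifted by $mr$. Hence $\tilde H_{\rho-1-mr}(L_P;k)\neq 0$ for some $m$ and some $P$.

The join $\Sigma_P*L_P$ is an induced subcomplex of $\Delta_r(G)$. It has nonzero homology in degree $\rho-1-mr+m(r-1)=\rho-m-1$. By Hochster's formula $\rho-m\leq\reg R_{G;r}$, and $m\leq\nu_r(G)$.
\end{proof}

Both inequalities are equalities for disjoint unions of complete graphs with more than $r$ vertices each.

\section{Further remarks}

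Formula (\ref{count}) suggests that the minimal free resolution of $R_{G;r}$ for a weakly chordal graph should be indexed by the pairs $(P,T)$, where $P$ is an $r$-packing and $T\subseteq N^*(P)$. We have not described the differentials. It would be interesting to know whether the resolution is cellular, as it is for edge ideals of Ferrers graphs \cite{CN}.

For general graphs our criterion is homological, and Theorem \ref{universal} shows that some dependence on the field is unavoidable. The property of having linear quotients does not depend on the field, and outside the weakly chordal case we have not characterized it. A natural place to begin is with gap-free graphs, where Corollary \ref{gapfree} settles the question of linearity.

\begin{thebibliography}{99}

\bibitem{AJM} H. Ananthnarayan, O. Javadekar and A. Maithani, \emph{Linear quotients of connected ideals of graphs}, J. Algebraic Combin. 61 (2025).

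\bibitem{Ba} A. Banerjee, \emph{Regularity of path ideals of gap free graphs}, J. Pure Appl. Algebra 221 (2017).

\bibitem{B} A. Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{CKV} A. Constantinescu, T. Kahle and M. Varbaro, \emph{Linear syzygies, hyperbolic Coxeter groups and regularity}, Compos. Math. 155 (2019).

\bibitem{CN} A. Corso and U. Nagel, \emph{Monomial and toric ideals associated to Ferrers graphs}, Trans. Amer. Math. Soc. 361 (2009), 1371--1395.

\bibitem{DRS} K. K. Das, A. Roy and K. Saha, \emph{Stanley-Reisner ideals of higher independence complexes of chordal graphs}, preprint, 2025.

\bibitem{DRSa} P. Deshpande, A. Roy and R. Sawant, \emph{The complex of $r$-co-connected subgraphs, chordality and Fr\"oberg's theorem}, arXiv:2510.25710.

\bibitem{DRSV} P. Deshpande, A. Roy, A. Singh and A. Van Tuyl, \emph{Fr\"oberg's theorem, vertex splittability and higher independence complexes}, J. Commut. Algebra 16 (2024).

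\bibitem{DSS} P. Deshpande, S. Shukla and A. Singh, \emph{Distance $r$-domination number and $r$-independence complexes of graphs}, European J. Combin. 102 (2022).

\bibitem{DE} A. Dochtermann and A. Engstr\"om, \emph{Algebraic properties of edge ideals via combinatorial topology}, Electron. J. Combin. 16(2) (2009), R2; arXiv:0810.4120.

\bibitem{F} R. Fr\"oberg, \emph{On Stanley-Reisner rings}, in: Topics in Algebra, Banach Center Publ. 26, Part 2 (1990), 57--70.

\bibitem{GS} A. Ghosh and S. Selvaraja, \emph{Linear resolution of connected graph ideals and their powers}, preprint, 2025.

\bibitem{Ha} R. Hayward, \emph{Generating weakly triangulated graphs}, J. Graph Theory 21 (1996), 67--69.

\bibitem{HH} J. Herzog and T. Hibi, \emph{Monomial Ideals}, Graduate Texts in Mathematics 260, Springer, 2011.

\bibitem{Ho} M. Hochster, \emph{Cohen-Macaulay rings, combinatorics, and simplicial complexes}, in: Ring Theory II, Dekker, 1977, 171--223.

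\bibitem{K} K. Kimura, \emph{Non-vanishingness of Betti numbers of edge ideals}, in: Harmony of Gr\"obner Bases and the Modern Industrial Society, World Scientific, 2012.

\bibitem{NV} H. D. Nguyen and T. Vu, \emph{Linearity defect of edge ideals and Fr\"oberg's theorem}, J. Algebraic Combin. 44 (2016), 165--199.

\bibitem{SS} J. Spinrad and R. Sritharan, \emph{Algorithms for weakly triangulated graphs}, Discrete Appl. Math. 59 (1995), 181--191.

\bibitem{ST} T. Szab\'o and G. Tardos, \emph{Extremal problems for transversals in graphs with bounded degree}, Combinatorica 26 (2006), 333--351.

\bibitem{W} R. Woodroofe, \emph{Matchings, coverings, and Castelnuovo-Mumford regularity}, J. Commut. Algebra 6 (2014), 287--304.

\end{thebibliography}

\end{document}
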